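\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}{\overline{\mathrm{av}}_n\,}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Central limit theorems for stochastic Volterra integral equations in ergodic environments}
\author{Claude}
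\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a quenched functional central limit theorem for stochastic Volterra integral equations with rapidly oscillating, stationary ergodic coefficients. For almost every environment, the solutions converge to a Gaussian Volterra process with deterministic effective coefficients. The result holds for every Hurst index $H\in(0,1)$, every dimension and every ellipticity ratio, without mixing or smallness assumptions. It extends the homogenization theorem of Papanicolaou and Varadhan to processes that are neither Markov processes nor semimartingales, and it gives a long-time central limit theorem for Riemann--Liouville kernels. The main step is to show that the environment seen from the process has only one equilibrium, although the influence of the past is not square integrable.
\end{abstract}
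\vspace{0.2cm}
{\small\textbf{Keywords:} stochastic Volterra integral equation; central limit theorem; homogenization; random environment; Markovian lift.}

\section{Introduction}

Stochastic Volterra integral equations (SVIEs) describe diffusive motion with memory and underlie many rough volatility models (see \cite{AJLP}). Their solutions are in general not semimartingales and fail to be Markov \cite{FGW2}, so the limit theory of diffusions does not apply to them. Friesen, Gerhold and Wiedermann \cite{FGW} proved a small-time central limit theorem (CLT), in which the limit is the Gaussian Volterra process obtained by freezing the diffusion coefficient at the starting point. In that regime the process has not yet seen its coefficients vary. We treat the opposite regime, in which it has seen them vary many times. Thus we consider, as $\varepsilon\to0$, the $\R^d$-valued equation
\begin{equation}\label{eq:SVIE}
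X^\varepsilon_t=x_0+\int_0^tK(t-s)\,b(\tau_{X^\varepsilon_s/\varepsilon}\omega)\dd s+\int_0^tK(t-s)\,\sigma(\tau_{X^\varepsilon_s/\varepsilon}\omega)\dd B_s,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $\omega$ is a fixed environment.

\begin{assumption}\label{ass}
The family $(\tau_x)_{x\in\R^d}$ is a continuous action of $\R^d$ on a compact metric space $\Omega$, with an invariant ergodic probability measure $\P$. The maps $b:\Omega\to\R^d$ and $\sigma:\Omega\to\R^{d\times d}$ are continuous. With $a=\sigma\sigma^\intercal$, there is $\Lambda\ge1$ such that
\[
\Lambda^{-1}I\le a\le\Lambda I\qquad\text{and}\qquad|\sigma(\tau_x\omega)-\sigma(\omega)|\le\Lambda|x|.
\]
Moreover, for some $H\in(0,1)$ and $\rho\in L^2_{\mathrm{loc}}(\R_+)$,
\[
K=K_H+K_H*\rho,\qquad\text{where}\quad K_H(t)=t^{H-1/2}/\Gamma(H+\tfrac12).
\]
\end{assumption}

Compactness of $\Omega$ is a matter of presentation. By the Arzel\`a--Ascoli theorem, all uniformly bounded and uniformly Lipschitz stationary ergodic coefficient fields can be realized in this way. We call $\omega$ \emph{generic} if, for every $f\in C(\Omega)$, the average of $x\mapsto f(\tau_x\omega)$ over the ball $B(0,R)$ tends to $\P(f)$ as $R\to\infty$. By Wiener's ergodic theorem, $\P$-almost every $\omega$ is generic.

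Our main result, Theorem \ref{thm:main}, provides a probability measure $\pi$ equivalent to $\P$ such that, for every generic $\omega$,
\begin{equation}\label{eq:limit}
X^\varepsilon\ \stackrel{d}{\longrightarrow}\ x_0+\int_0^\cdot K(\cdot-s)\,\pi(b)\dd s+\int_0^\cdot K(\cdot-s)\,\pi(a)^{1/2}\dd B_s .
\end{equation}
In Corollary \ref{cor:long} we deduce a long-time CLT for Riemann--Liouville kernels. The results are qualitative, and we do not treat drifts that blow up as $\varepsilon\to0$.

For $K\equiv1$, the convergence \eqref{eq:limit} goes back to Freidlin \cite{Fre} in the periodic case, and to Papanicolaou and Varadhan \cite{PV} and Yurinskii \cite{Yur} in the ergodic case. See \cite{Law} for random walks and \cite{CSW,AS} for the nonlinear and quantitative theory. These proofs rest on the Markov property and the maximum principle. For SVIEs, limit distributions have been obtained for affine models \cite{FJ}, a law of large numbers and a CLT for time averages have been proved for small nonlinearities \cite{BBCF}, and exponential ergodicity of Markovian lifts is studied in \cite{Ham}. Those works concern processes that settle down, whereas the processes considered here spread out. Averaging and homogenization with fractional noise in slow--fast systems are treated in \cite{HL,GL}. We know of no published homogenization theorem for \eqref{eq:SVIE} with $H\neq1/2$, even for periodic coefficients.

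The difficulty is to show that the effective covariance is unique. The past of the process acts on its future as a drift, which has size $u^{-1/2}$ after time $u$. The Girsanov cost of exchanging two pasts up to time $L$ is therefore of order $\log L$, with a constant that depends on $d$, $H$ and $\Lambda$ and need not be small. Moreover, the past determines the covariance with which it was generated. One could thus imagine several self-sustaining phases with different covariances. For chains with infinite memory, the decay $u^{-1/2}$ is critical. Square summability gives uniqueness \cite{JO}. At the critical rate, Berger, Conache, Johansson and \"Oberg \cite{BCJO} prove uniqueness when the constant is small enough, and conjecture that it can fail otherwise.

We use an energy--entropy argument in the spirit of Landau and Thouless \cite{Tho}, which is also related to the renewal argument of \cite{BCJO}. A stationary process can switch from one phase to another, and stay there for time $L$, only at rate $O(1/L)$. We show that if two phases existed, such switches would occur at rate at least of order $L^{-1/2}$. Forcing the process to follow the second phase all the time is too expensive. Instead we let it run freely through many dyadic scales, and then resample its memory from the second phase at a uniformly chosen time. The cost of one resampling is bounded, however many scales it involves. This has two reasons. First, given the environment at the current position, the memory is asymptotically Gaussian, so that the old and the new memory can be coupled closely at most scales. We prove this with Talagrand's inequality \cite{Tal} and a telescoping entropy argument of the kind used in \cite{BDKY}. Second, the Girsanov density averaged over the resampling time is then a multiplicative chaos in its $L^2$-phase, as in \cite{Kah} and in the theory of randomized shifts \cite{Sha}.

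\subsubsection*{Notation}
Constants denoted by $C$ or implicit in $\lesssim$ depend only on $d,H,\Lambda$, unless stated otherwise. We write $\Ent(\cdot\,|\,\cdot)$ for relative entropy and
\[
\av c_n=\limsup_{N\to\infty}\frac1N\sum_{n=1}^Nc_n .
\]
The space $\mathcal C$ of continuous paths $w:[0,1]\to\R^d$ with $w_0=0$ carries the supremum norm $\|\cdot\|$, and $\mathcal W_2$ is the corresponding Wasserstein distance. Integrals of smooth functions against continuous paths are defined by integration by parts. We enlarge probability spaces by independent uniform variables without comment.

\subsubsection*{Structure of the work}
Section \ref{sec:lift} introduces a Markovian lift and its stationary versions. Section \ref{sec:resample} contains the tools for resampling the memory, and Section \ref{sec:unique} proves uniqueness of the equilibrium. The limit theorems and examples are in Section \ref{sec:CLT}. Two auxiliary results are proved in the appendix.

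\section{A Markovian lift in the frame of the process}\label{sec:lift}

Until Section \ref{sec:CLT}, and in the appendix, we take $K=K_H$, $b=0$ and $\varepsilon=1$. Put $\alpha=H+\frac12$ and $\gamma=\min\{H,1-H\}$.

\subsection{The memory as a drift}

The kernel
\[
\kappa(u,v)=-\frac{\cos(\pi H)}{\pi}\,\frac{(v/u)^{H-1/2}}{u+v},\qquad u,v>0,
\]
is familiar from the prediction theory of fractional Brownian motion \cite{GN} and from Hairer's coupling construction \cite{Hai}. Expansion in powers of $u/v$ and analytic continuation give
\begin{equation}\label{eq:kappa}
\big(K*\kappa(\cdot,v)\big)(u)=K(u+v)-K(v).
\end{equation}
For a function $h$ on $(0,\infty)$, $w\in\mathcal C$ and $i,j\in\mathbb Z$, define
\[
V_j(h)=2^j\sup_{2^j\le u\le2^{j+1}}|h(u)|^2,\qquad\cA_iw(u)=2^{i/2}\int_0^1\kappa\big(u,2^i(2-s)\big)\dd w_s .
\]
We have $|\kappa(u,v)|\lesssim(uv)^{-1/2}\min\{u/v,v/u\}^\gamma$, and the same holds after applying $u\partial_u$, $v\partial_v$ or both. Hence
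\begin{equation}\label{eq:dyadic}
V_j(\cA_iw)^{1/2}+V_j(u\partial_u\cA_iw)^{1/2}\lesssim2^{-\gamma|i-j|}\|w\|.
\end{equation}

Fix $p\in(1,2)$ with $1/p<\alpha$. Let $\mathcal D$ be the Polish space $C((0,\infty);\R^d)\cap L^p(0,1)$, with locally uniform convergence on $(0,\infty)$ and $L^p$-convergence on $(0,1)$. A \emph{history} is a path $z:[0,T]\to\R^d$ with $z_0=0$ that is $(1-1/p)$-H\"older on $[0,T]$ and locally H\"older of every order below $1/2$ on $(0,T]$. We extend it by zero to negative times and set
\begin{equation}\label{eq:KT}
z^{T,i}_s=2^{-i/2}\big(z_{T-2^i(2-s)}-z_{T-2^{i+1}}\big),\qquad\cK_Tz=\int_0^T\kappa(\cdot,T-s)\dd z_s=\sum_{i\in\mathbb Z}\cA_iz^{T,i}.
\end{equation}
By \eqref{eq:dyadic}, $\cK_Tz\in\mathcal D$.

For $y=(\omega,D)\in\Omega\times\mathcal D$, the function $K*D$ is continuous. By Picard iteration (cf.\ \cite[Theorem 3.3]{AJLP}), the system
\begin{equation}\label{eq:system}
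X=K*\mathrm dZ,\qquad Z_t=\int_0^tD(s)\dd s+M_t,\qquad M_t=\int_0^t\sigma(\omega_s)\dd B_s,\qquad\omega_t=\tau_{X_t}\omega
\end{equation}
has a unique strong solution. We denote its law by $P_y$ and define the lift
\[
Y_t=(\omega_t,D_t),\qquad D_t=D(t+\cdot)+\cK_tZ .
\]
By \eqref{eq:kappa},
\begin{equation}\label{eq:restart}
X_{t+u}-X_t=(K*D_t)(u)+\int_t^{t+u}K(t+u-s)\dd M_s,\qquad u\ge0 .
\end{equation}

\begin{lemma}\label{lem:feller}
The lift $Y$ is a Feller Markov process. Under $P_{(\omega,0)}$ we have $\E V_j(D_t)\lesssim1$ for all $j$ and $t$, and the laws of $Y_t$, for $t\ge0$ and $\omega\in\Omega$, are tight.
\end{lemma}
\begin{proof}
Convolution with $K$ is injective, so \eqref{eq:restart} determines $D_t$. Together with uniqueness for \eqref{eq:system}, this gives the Markov property. Let $y_n\to y$ and use the same Brownian motion for all solutions. The initial curves converge locally uniformly, so $X^n_t\to X_t$ in $L^2$ by the Volterra--Gronwall inequality. Hence $M^n\to M$ in probability in all local H\"older norms of order below $1/2$, and $Y^n_t\to Y_t$ in probability by \eqref{eq:dyadic}. If $D=0$, then $\E\|Z^{t,i}\|^2\lesssim1$, and \eqref{eq:dyadic} bounds $\E V_j(D_t)$ and $\E V_j(u\partial_uD_t)$. Tightness follows from the Arzel\`a--Ascoli theorem and $p<2$.
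\end{proof}

Suppose that $\omega$ is fixed, $z$ is a history on $[0,T]$, and $\beta$ is a continuous function on $[T,\infty)$. We write $P^{z,\beta}$ for the law of the path $Z$ that equals $z$ on $[0,T]$ and continues as in \eqref{eq:system} with drift $\beta$ in place of $D$. Put
\[
y(z,\beta)=\big(\tau_{(K*\mathrm dz)(T)}\omega,\ \beta(T+\cdot)+\cK_Tz\big).
\]
Under $P^{z,\beta}$, the process $Y_t=y(Z|_{[0,t]},\beta)$, $t\ge T$, is the lift started from $y(z,\beta)$.

We use two standard consequences of Girsanov's theorem and uniqueness in law. Let $P$ be one of the above laws of $Z$, and let $P'$ be the law obtained when an adapted drift $h$ is added. Then
\begin{equation}\label{eq:girsanov}
\Ent(P'|P)\le\frac\Lambda2\,\E'\!\int|h|^2\dd s,\qquad\text{and}\qquad P'[F]^2\le e^{\Lambda R}P[F]\quad\text{if }\int|h|^2\dd s\le R .
\end{equation}

\subsection{Stationary lifts}

The following estimate of Krylov type takes the place of the Aleksandrov maximum principle in \cite{PV}. It is proved in Appendix \ref{app:entropy}. See \cite{F24} for related results on occupation measures.

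\begin{proposition}\label{prop:entropy}
Let $M$ be a continuous martingale with $\mathrm d\langle M\rangle_s=a_s\dd s$ and $\Lambda^{-1}I\le a_s\le\Lambda I$, and let $\xi=K*\mathrm dM$. Then, for every $\ell>0$,
\[
\int_\ell^{3\ell}\Ent\big(\Law(\ell^{-H}\xi_t)\,\big|\,\mathcal N(0,I)\big)\dd t\lesssim\ell .
\]
\end{proposition}

\begin{corollary}\label{cor:spread}
Let $\xi$ be as above, let $J\subseteq[\ell,3\ell]$ be an interval, and let $(x_t)_{t\in J}$ be a deterministic continuous curve.
\begin{enumerate}
\item[(a)] For each $\eta>0$ there is $\eta'>0$, depending only on $\eta,d,H,\Lambda$, with the following property. If $\phi:\R^d\to[0,1]$ satisfies $\int_{B(x_t,\ell^H/\eta')}\phi\le\eta'\ell^{dH}$ for all $t\in J$, then $\int_J\E\phi(x_t+\xi_t)\dd t\le\eta\ell$.
\item[(b)] For all $\eta,R>0$ there is $\eta''>0$ with the following property. If $\omega$ is generic, $f\in C(\Omega;[0,1])$ satisfies $\P(f)\le\eta''$, $\ell\ge\ell_0(\omega,f,\eta,R)$ and $\sup_J|x_t|\le R\ell^H$, then $\int_J\E f(\tau_{x_t+\xi_t}\omega)\dd t\le\eta\ell$.
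\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the integral of $\phi(x_t+\ell^H\cdot)$ against $\mathcal N(0,I)$ tends to zero with $\eta'$. Now use the entropy inequality $s\,\nu(\phi)\le\Ent(\nu|\mu)+\log(1+e^s\mu(\phi))$ with $s$ large. Part (b) follows from (a) and the definition of a generic point.
\end{proof}

Let $\mathcal I$ be the set of invariant probability measures $Q$ of the lift under which, almost surely, $\omega$ is generic and $V_j(D)=O(j^2)$ as $j\to\infty$. Almost every ergodic component of an element of $\mathcal I$ belongs to $\mathcal I$. We disintegrate $Q=\pi_Q(\mathrm d\omega)\,Q^\omega(\mathrm dD)$. To $Q$ corresponds a stationary version of $Y$ and of the increments of $M$, indexed by $\R$, with filtration $(\F_t)$. For this version we put $\mu_i=M^{0,i}\in\mathcal C$ as in \eqref{eq:KT}. By the BDG inequality,
\begin{equation}\label{eq:BDG}
\E\big[\|\mu_i\|^q\,\big|\,\F_{-2^{i+1}}\big]\le C_q,\qquad q\ge1 .
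\end{equation}

\begin{lemma}\label{lem:stationary}
Let $Q\in\mathcal I$. Then:
\begin{enumerate}
\item[(a)] $D_0=\sum_{i\in\mathbb Z}\cA_i\mu_i$ almost surely;
\item[(b)] for each $q\ge1$ there is $C_q=C_q(d,H,\Lambda)$ such that $Q\big[\sum_{j=0}^NV_j(D)^q\le C_qN\big]\to1$;
\item[(c)] $\pi_Q$ is equivalent to $\P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The difference $D_0-\sum_{i<n}\cA_i\mu_i$ has the law of $D(2^n+\cdot)+\cK_{2^n}z$ under $Q$, where $z=\int_0^\cdot D$. The growth condition gives $\|z^{2^n,i}\|\le C(D)\,n\,2^{(i-n)/2}$ for $i<n$, and $z^{2^n,i}=0$ for $i\ge n$. By \eqref{eq:dyadic}, the difference tends to zero in probability, locally uniformly.

(b) By (a), \eqref{eq:dyadic} and Jensen's inequality, $V_j(D_0)^q\le C_q\sum_i2^{-\gamma|i-j|}\|\mu_i\|^{2q}$. After summation over $0\le j\le N$, the terms with $i\notin[0,N]$ have bounded total expectation. The variables $\|\mu_i\|^{2q}-\E[\|\mu_i\|^{2q}|\F_{-2^{i+1}}]$ are orthogonal and bounded in $L^2$. Thus (b) follows from \eqref{eq:BDG} and Chebyshev's inequality.

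(c) By (a), $Q(V_j)\lesssim1$. H\"older's inequality then gives $Q(\sup_{[0,3\ell]}|K*D|)\lesssim\ell^H$. Apply Corollary \ref{cor:spread}(b) under $P_y$ with $x_t=(K*D)(t)$, integrate against $Q$, and let $\ell\to\infty$. By stationarity, $\pi_Q(f)\le\eta+C/R$ whenever $f\in C(\Omega;[0,1])$ and $\P(f)\le\eta''$. Hence $\pi_Q\ll\P$.

Conversely, let $\pi_Q(F)=0$ and $F_\omega=\{x:\tau_x\omega\in F\}$. For $Q$-almost every $y=(\omega,D)$, the process $X$ spends zero time in $F_\omega$, $P_y$-almost surely. Suppose that $F_\omega$ has a Lebesgue density point $x$. Given $\ell>0$, there is a smooth deterministic $h$ such that $x_t=(K*(D+h))(t)$ stays within $\ell^H$ of $x$ on $[\ell,3\ell]$. Indeed, every smooth function vanishing near $0$ has the form $K*h$. For small $\ell$, Corollary \ref{cor:spread}(a) with $\phi=1-\1_{F_\omega}$ and $\eta=1$ shows that $X$ spends positive expected time in $F_\omega$ during $[\ell,3\ell]$ under $P_{(\omega,D+h)}$. This contradicts \eqref{eq:girsanov}. So the translation invariant set of $\omega$ for which $F_\omega$ is Lebesgue null has full $\pi_Q$-measure. It therefore has positive, and hence full, $\P$-measure. By Fubini's theorem, $\P(F)=0$.
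\end{proof}

\section{Resampling the memory}\label{sec:resample}

\subsection{Subcritical drifts at a random time}

For $n\ge1$, $A>0$ and a constant $\vartheta\in(0,1)$ fixed in the next lemma, define
\[
\cS_n(A)=\Big\{h:\ \sum_{j=n-k}^nV_j(h)\le A+\vartheta k\ \text{ for all }0\le k\le n\Big\}.
\]
This set is convex and symmetric, so a sum of $k$ of its elements lies in $k\cS_n(A)$. A drift in $\cS_n(A)$ may have energy of order $n$. Its cost is nevertheless bounded if it starts at a uniformly chosen time.

\begin{lemma}\label{lem:chaos}
There is $\vartheta\in(0,1)$, depending only on $\Lambda$, with the following property. Let $\mathcal T$ consist of $2^n$ times with spacing one, and suppose that $2\le T^+-t\le2^{n+1}$ for all $t\in\mathcal T$. For $t\in\mathcal T$, let $h_t$ be an $\F_{t+2}$-measurable random element of $5\cS_n(A)$. Let $\psi_t$ be the Girsanov density that adds the drift $h_t(s-t)$ to $Z$ for $s\in[t+2,T^+]$. Then
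\[
\E\Big[\Big(2^{-n}\sum_{t\in\mathcal T}\psi_t\Big)^2\Big]\le e^{C(A+1)} .
\]
\end{lemma}
\begin{proof}
Let $t\le t'$. The product $\psi_t\psi_{t'}$ is at most a stochastic exponential times $e^{\Lambda J}$, where
\[
J=\int_2^{T^+-t'}|h_t(t'-t+u)|\,|h_{t'}(u)|\dd u .
\]
Suppose that $2^i\le t'-t<2^{i+1}$, and put $A'=A+1+\vartheta(n-i)$. By the Cauchy--Schwarz inequality, the range $u\ge2^i$ contributes at most $25A'$ to $J$. For $u<2^i$ we have $|h_t(t'-t+u)|\le5(2^{-i}A')^{1/2}$, while
\[
\int_1^{2^i}|h_{t'}|\dd u\le5\sum_{0\le j<i}2^{j/2}\big(A+\vartheta(n-j)\big)^{1/2}\lesssim(2^iA')^{1/2}.
\]
Thus $J\lesssim A'$ with a numerical constant. For $t=t'$ the same bound holds with $i=0$. If $\vartheta$ is small, we obtain $\E[\psi_t\psi_{t'}]\le e^{C(A+1)}\big(2^n/(1+t'-t)\big)^{1/2}$. It remains to sum over $t$ and $t'$.
\end{proof}

\subsection{The memory given the position}

The next result says that, up to a subcritical error, the recent memory is independent of both the remote past and the exact current position.

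\begin{proposition}\label{prop:memory}
Let $Q\in\mathcal I$ be ergodic. There are a constant $C_*$ and probability measures $\mathsf g_n$ on $\mathcal D$, $n\ge1$, with $\mathsf g_1=\delta_0$, such that the following holds.
\begin{enumerate}
\item[(a)] There is a Markov kernel that generates a function $G$ from $(y,M|_{[0,2^n]})$ so that, under every $P_y$, $G$ has law $\mathsf g_n$ and is independent of $X_{2^n}$. The probabilities
\[
\mathsf p_n(y)=P_y\big[\cK_{2^n}M-G\notin\cS_n(C_*)\big]
\]
satisfy $\mathsf p_1\le\frac1{100}$ and $\av Q\big((\mathsf p_n-\frac1{100})^+\big)=0$.
\item[(b)] There is a Markov kernel $\mathsf q_n(\omega,G;\mathrm dD)$ with $\int\mathsf g_n(\mathrm dG)\,\mathsf q_n(\omega,G;\cdot)=Q^\omega$ for every $\omega$, such that for all $A\ge1$,
\[
\av(\pi_Q\otimes\mathsf g_n\otimes\mathsf q_n)\big[D-G\notin2\cS_n(A)\big]\lesssim1/A .
\]
\end{enumerate}
\end{proposition}
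\begin{proof}
We work with the stationary version. Put $\bar a=\pi_Q(a)$ and, for $i\ge0$,
\[
r_i=2^{-iH}\int_{-2^i}^0K(-s)\dd M_s,\qquad\mathcal G_i=\F_{-2^i}\vee\sigma(r_i),\qquad\mathcal Lw=\int_0^1K(2-s)\dd w_s .
\]
Then $2^Hr_{i+1}=r_i+\mathcal L\mu_i$, so $\mathcal G_{i+1}\subseteq\mathcal G_i$. By \eqref{eq:restart}, the increment $X_0-X_{-2^i}$ and the environment $\omega_0$ are $\mathcal G_i$-measurable.

\textit{Step 1: the Gaussian model.} Let $\mathsf w$ be the law on $\mathcal C$ of Brownian motion with covariance $\bar a$. Put $\mathsf v=\int_0^1K^2$, $\mathsf n=\mathcal N(0,\mathsf v\bar a)$ and $e(s)=2^{-H}\mathsf v^{-1}\int_0^sK(2-u)\dd u$. Since $\int_1^2K^2=(2^{2H}-1)\mathsf v$, we have $\mathcal Le=2^H-2^{-H}$. Computing covariances shows that the linear bijection
\begin{equation}\label{eq:bijection}
(w,r)\longmapsto(w-r^+e,\ r^+),\qquad r^+=2^{-H}(r+\mathcal Lw),
\end{equation}
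maps $\mathsf w\otimes\mathsf n$ to $\mathsf m\otimes\mathsf n$, where $\mathsf m$ is a centered Gaussian measure on $\mathcal C$. Talagrand's inequality \cite{Tal,FU} states that $\mathcal W_2(\nu,\mathsf m)^2\lesssim\Ent(\nu|\mathsf m)$ for every probability measure $\nu$ on $\mathcal C$.

\textit{Step 2: telescoping entropies.} Let $d_i=\E\Ent(\Law(r_i|\F_{-2^i})\,|\,\mathsf n)\ge0$. Apply Proposition \ref{prop:entropy} under $P_y$ with $\ell=1/3$ and integrate against $Q$. This gives a time $t\le1$ such that $\Law(r_0|\F_{-t})$ has finite expected entropy relative to $\mathsf n$. By convexity of the entropy, $d_0<\infty$.

By stationarity and the ergodic theorem, $\E\sup_{s\le1}|\langle\mu_i\rangle_s-s\bar a|\to0$ as $i\to\infty$. The martingale CLT \cite[Theorem 7.1.4]{EK} and \eqref{eq:BDG} yield
\[
\eta_i:=\E\,\mathcal W_2\big(\Law(\mu_i|\F_{-2^{i+1}}),\mathsf w\big)^2\longrightarrow0 .
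\]
Fix $i$. With an independent uniform variable $U$ and a measurable choice of optimal couplings, construct an $\F_{-2^i}\vee\sigma(U)$-measurable path $W$ that has law $\mathsf w$, is independent of $\F_{-2^{i+1}}$, and satisfies $\E\|\mu_i-W\|^2=\eta_i$. Put
\[
\tilde r=2^Hr_{i+1}-\mathcal LW=r_i+\mathcal L(\mu_i-W).
\]
Given $\F_{-2^i}\vee\sigma(U)$, this is a translate of the centered variable $r_i$. Hence its conditional law has expected entropy at most $d_i+C\eta_i$ relative to $\mathsf n$. By convexity, the same bound holds when we condition only on $\F_{-2^{i+1}}$ and $W$. Therefore
\[
\E\Ent\big(\Law(W,\tilde r\,|\,\F_{-2^{i+1}})\,\big|\,\mathsf w\otimes\mathsf n\big)\le d_i+C\eta_i .
\]
The map \eqref{eq:bijection} sends $(W,\tilde r)$ to $(W-r_{i+1}e,r_{i+1})$. By the chain rule for entropy,
\[
d_{i+1}+\E\Ent\big(\Law(W-r_{i+1}e\,|\,\mathcal G_{i+1})\,\big|\,\mathsf m\big)\le d_i+C\eta_i .
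\]
We sum over $i$ and apply Talagrand's inequality to find
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{i=0}^N\E\,\mathcal W_2\big(\Law(\mu_i-r_{i+1}e\,|\,\mathcal G_{i+1}),\mathsf m\big)^2=0 .
\end{equation}

\textit{Step 3: innovations.} Take new independent uniform variables $U_i$, $i\ge0$. Using optimal couplings in \eqref{eq:cesaro}, write
\[
\mu_i=\zeta_i+r_{i+1}e+\epsilon_i,
\]
where $\zeta_i$ is $\mathcal G_i\vee\sigma(U_i)$-measurable, has law $\mathsf m$, and is independent of $\mathcal G_{i+1}\vee\sigma(U_k:k>i)$. The numbers $\E\|\epsilon_i\|^2$ are bounded and tend to zero in the Ces\`aro sense. Put $\epsilon_i=\mu_i$ for $i<0$. For $i\ge0$ we have
\[
r_i=2^{-H}r_{i+1}-\mathcal L\zeta_i-\mathcal L\epsilon_i .
\]
For $n\ge2$, set $\hat r_n=0$ and $\hat r_i=2^{-H}\hat r_{i+1}-\mathcal L\zeta_i$ for $0\le i<n$. Define
\[
G_n=\sum_{0\le i<n}\cA_i(\zeta_i+\hat r_{i+1}e),\qquad\mathsf g_n=\Law(G_n).
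\]
As a function of $\zeta_0,\dots,\zeta_{n-1}$, the variable $G_n$ is independent of $\mathcal G_n$. The two recursions give
\[
|r_i-\hat r_i|\lesssim2^{-H(n-i)}|r_n|+\sum_{i\le k<n}2^{-H(k-i)}\|\epsilon_k\| .
\]
Let $D^{<n}=\sum_{i<n}\cA_i\mu_i$. By \eqref{eq:dyadic} and the Cauchy--Schwarz inequality, for $0\le j\le n$,
\[
V_j(D^{<n}-G_n)\le C2^{-\gamma(n-j)}|r_n|^2+\mathsf e_j,\qquad\mathsf e_j=C\sum_{i\in\mathbb Z}2^{-\gamma|i-j|/2}\|\epsilon_i\|^2 .
\]
The sequence $(\mathsf e_j)$ does not depend on $n$, and $\av\E\,\mathsf e_n=0$. Let $\mathcal E_n$ be the event that $\sum_{j=n-k}^n\mathsf e_j>\vartheta(k+1)$ for some $0\le k\le n$. By the weak Hardy--Littlewood maximal inequality, at most $C\sum_{j=0}^N\mathsf e_j$ of the events $\mathcal E_2,\dots,\mathcal E_N$ occur. Thus $\av P[\mathcal E_n]=0$, and
\begin{equation}\label{eq:close}
D^{<n}-G_n\in\cS_n\big(C|r_n|^2+1\big)\qquad\text{outside }\mathcal E_n .
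\end{equation}

\textit{Step 4: the kernels.} For (a), take the conditional law of $G_n$ given $Y_{-2^n}$ and the increments of $M$ on $[-2^n,0]$. Since $G_n$ is independent of $\mathcal G_n$, it has the required law and independence for $Q$-almost every $y$. For the remaining $y$, draw $G$ independently from $\mathsf g_n$. We have $\E[|r_n|^2|\F_{-2^n}]\lesssim1$. So for large $C_*$, \eqref{eq:close} gives $\mathsf p_n(Y_{-2^n})\le\frac1{100}+P[\mathcal E_n|Y_{-2^n}]$ almost surely. For $n=1$ we take $G=0$ and use \eqref{eq:dyadic}.

For (b), take the conditional law of $D_0$ given the independent pair $(\omega_0,G_n)$. Replace it by $Q^\omega$ for $n=1$ and on the null set of $\omega$ where the stated identity fails. By Lemma \ref{lem:stationary}(a) and \eqref{eq:dyadic}, $\E\sum_{j\le n}V_j(D_0-D^{<n})\lesssim1$. The claim follows from \eqref{eq:close} and Markov's inequality.
\end{proof}

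\subsection{Steering over short times}

The difference of two memories is in general not square integrable at zero, so it cannot be used directly as a Girsanov drift. The next lemma deals with this. It is a coupling by change of measure in the spirit of Wang \cite{Wan} and is proved in Appendix \ref{app:steer}. Put $\|D\|_*=\int_0^1|D|+\sup_{[1/2,4]}|D|$.

\begin{lemma}\label{lem:steer}
Let $\omega\in\Omega$ and $D,D'\in\mathcal D$, and let $X'$ solve \eqref{eq:system} from $(\omega,D')$. There is an adapted process $h$ such that the solution $X$ with the same Brownian motion and with drift $D+h$ satisfies $X=X'$ on $[1,\infty)$. On $[2,\infty)$, the process $h$ is continuous and $\F_1$-measurable, and
\[
|h(u)-(D'-D)(u)|\le\Xi\,u^{-\alpha-1},\qquad u\ge2,
\]
for a random variable $\Xi$. Moreover, $\E\big[\Xi^2+\int_0^2|h|^2\dd u\big]\lesssim1+\|D'-D\|_*^2$.
\end{lemma}

\section{Uniqueness of the equilibrium}\label{sec:unique}

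We first show that a process whose memory comes from one stationary lift can imitate another one for a long time, at a small polynomial cost. For $f\in C(\Omega;[-1,1])$ write $S_t=\int_0^tf(\omega_s)\dd s$.

\begin{proposition}\label{prop:survival}
Let $Q_1,Q_2\in\mathcal I$, with $Q_2$ ergodic, and suppose that $\pi_{Q_2}(f)>c>0$. Then there are $C_1,\eta_0>0$ such that, for all large $L$,
\[
Q_1\Big[\Big\{y:\ P_y\Big[\inf_{t\le L}S_t\ge-C_1\Big]\ge L^{-1/2}\Big\}\Big]\ge\eta_0 .
\]
\end{proposition}
\begin{proof}
We use the objects of Proposition \ref{prop:memory} for $Q_2$. Put $\lambda=4/c>4$. In this proof, implicit constants may also depend on $c$. We choose parameters in the order
\[
A,\quad A_1,\quad A_2,\quad A_3,\quad c_*,\quad r,\quad\delta,\quad C_0,
\]
and none of them depends on a later one. In particular, the resampling probability $c_*$ does not depend on the number $r$ of scales between two resamplings. Here $A$ is large, $A_1=C'\sqrt A$ with a constant $C'$ fixed in Step 4, and $r\ge2$ is an integer. We set $C_1=C_0+2\lambda+8$.

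\textit{Step 1: good scales.} Let $n'=n+\lceil\log_2(2\lambda+5)\rceil$. Call $D$ \emph{$n$-tame} if
\[
\sum_{j=n'-k}^{n'}V_j(D)\le A(k+1)\qquad\text{for all }0\le k\le n'.
\]
For such $D$ and $0\le m\le n$,
\begin{equation}\label{eq:tame}
\sup_{[2^n,2^{n'}]}|D|\lesssim\sqrt{A2^{-n}},\qquad\int_1^{2^{n'}}|D|\lesssim\sqrt{A2^n},\qquad\int_{2^m}^{2^{n'}}|D|^2\lesssim A(n-m+1).
\end{equation}
The measures $\hat Q_k=\P(\mathrm d\omega)Q_k^\omega(\mathrm dD)$, $k=1,2$, are equivalent to $Q_k$ by Lemma \ref{lem:stationary}(c). Hence Lemma \ref{lem:stationary}(b) also holds for them. The Hardy--Littlewood maximal inequality with exponent $d+2$ gives
\begin{equation}\label{eq:nontame}
\av\hat Q_k[D\text{ is not $n$-tame}]\lesssim A^{-d-2}.
\end{equation}
Define
\begin{align*}
\Gamma_n&=\Big\{y:\ 2^{-n}\int_{2^n}^{2^{n+1}}\E_y[\mathsf p_n(Y_s)]\dd s\le\tfrac1{50}\Big\},\\
\mathcal B_n&=\{S_u<cu-C_0\text{ for some }u\ge0\}\cup\{Y_{\lambda2^n}\notin\Gamma_n\},\\
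\mathcal R_n&=\big\{y=(\omega,D):\ D\text{ is $n$-tame},\ \|D\|_*^2\le A_2,\ P_y[\mathcal B_n]\le\delta/100\big\}.
\end{align*}
By Proposition \ref{prop:memory}(a), $\Gamma_1=\Omega\times\mathcal D$ and $\av Q_2[\Gamma_n^c]=0$. Draw $G$ from $\mathsf g_n$ and $D$ from $\mathsf q_n(\omega,G;\cdot)$, and let $\phi_n(\omega)$ be the probability that
\[
(\omega,D)\notin\mathcal R_n\qquad\text{or}\qquad D-G\notin2\cS_n(A_2).
\]
Suppose first that $\omega$ has law $\pi_{Q_2}$. The upper Ces\`aro limit of the probability that one of the two conditions involving $A_2$ fails tends to zero as $A_2\to\infty$. For fixed $\delta$, the same holds for the condition on $\mathcal B_n$ as $C_0\to\infty$, by stationarity and the ergodic theorem. Since $\P\ll\pi_{Q_2}$, both statements remain true when $\omega$ has law $\P$. In view of \eqref{eq:nontame}, we can choose $A_2$, and later $C_0$, so that $\av\P(\phi_n)\lesssim A^{-d-2}$.

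Let $\phi_n^*(\omega)$ be the supremum over $R>0$ of the average of $\phi_n(\tau_x\omega)$ over $x\in B(0,R)$. Wiener's maximal inequality gives $\P[\phi_n^*>A^{-d}]\lesssim A^d\,\P(\phi_n)$. We call $n\ge2$ \emph{good} for $(\omega,D^0)$ if
\[
2^n\ge C_0+2,\qquad D^0\text{ is $n$-tame},\qquad\phi_n^*(\omega)\le A^{-d}.
\]
By Markov's inequality, there is a compact set $\mathcal D_0\subset\mathcal D$ such that, for all large $N$, the following has $\hat Q_1$-probability at least $1/2$:
\begin{equation}\label{eq:good}
D^0\in\mathcal D_0,\quad\text{and at most $CA^{-2}N$ indices $n\le N$ are not good.}
\end{equation}
Since $\hat Q_1\ll Q_1$, its $Q_1$-probability is at least some $\eta_0>0$ independent of $N$. We take $N=\lceil2\log_2L\rceil$ and fix a pair $(\omega,D^0)$ satisfying \eqref{eq:good}.

\textit{Step 2: prepared histories.} For a history $z$, put $\Phi(z)=P^{z,D^0}[\inf_{t\le L}S_t\ge-C_1]$. We call a history $z$ on $[0,T]$ \emph{$n$-prepared} if $\lambda2^n\le T\le2\lambda2^n$ and
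\begin{enumerate}
\item[(i)] $\sup|z|\le A_12^{n/2}$;
\item[(ii)] $S\ge-C_1$ on $[0,T]$, and $S_T\ge3\cdot2^n-2\lambda-6$;
\item[(iii)] $y(z,\beta)\in\Gamma_n$ for some continuous $\beta$ with $|\beta|\le A_12^{-n/2}$ on $[T,T+5\cdot2^n]$.
\end{enumerate}
Let $\Phi_n$ be the infimum of $\Phi$ over all $n$-prepared histories, with $\inf\emptyset=1$. Then $\Phi_n=1$ if $2^n\ge L$. In Steps 3--5 we prove that, for good indices $m$ and $n\ge m+r$,
\begin{equation}\label{eq:step}
\Phi_m\ge c_*\,\mathsf s\,\Phi_n,\qquad\text{where}\quad\mathsf s=\begin{cases}1/2,&n-m\le2r,\\ e^{-CA(n-m)},&n-m>2r.\end{cases}
\end{equation}
We prove the same for $m=1$, with $c_*$ replaced by a constant that also depends on $\mathcal D_0$.

\textit{Step 3: resampling at a given time.} Let $z$ on $[0,T]$ be $m$-prepared, with $\beta$ as in (iii). Put $\ell=2^m$, $P=P^{z,\beta}$ and $T^+=T+4\ell$, and fix $t\in J=[T+2\ell,T+3\ell]$. Run the process under $P$ until time $t$. Generate $G$ from $Y_{t-\ell}$ and the increments of $M$ on $[t-\ell,t]$, using Proposition \ref{prop:memory}(a) with index $m$. Then draw $D'$ from $\mathsf q_m(\omega_t,G;\cdot)$. By the Markov property, $G$ has law $\mathsf g_m$ and is independent of $X_t$. So, given $X_t$, the function $D'$ has law $Q_2^{\omega_t}$. Put $D^<=\int_{t-\ell}^t\kappa(\cdot,t-s)\dd M_s$ and
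\[
F=\big\{D^<-G\in\cS_m(C_*),\ \ D'-G\in2\cS_m(A_2),\ \ (\omega_t,D')\in\mathcal R_n\big\}.
\]
Then
\[
P[F^c]\le\mathsf f(t):=\E[\mathsf p_m(Y_{t-\ell})]+\E[1\wedge(\phi_m+\phi_n)(\omega_t)].
\]
For $m=1$ we omit $\phi_m$, because then $G=0$ and the second condition in $F$ follows from $\|D'\|_*^2\le A_2$.

By (iii), the first term of $\mathsf f$ has average at most $\frac1{50}$ over $J$. For the second, write $X_t=x_t+\int_T^tK(t-s)\dd M_s$. The curve $x_t$ is deterministic, and $|x_t|\lesssim A_1\ell^H$ by (i) and (iii). Since the indices are good, the integral of $(\phi_m+\phi_n)(\tau_x\omega)$ over $B(x_t,\ell^H/\eta')$ is at most $C(A_1+1/\eta')^dA^{-d}\ell^{dH}$. For large $A$, Corollary \ref{cor:spread}(a) applies with $\eta=\frac1{100}$. Hence $\mathsf f$ has average at most $\frac3{100}$ over $J$. We fix a set $\mathcal T\subset J$ of $\ell$ points with spacing one over which its average is also at most $\frac3{100}$.

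On $F$, continue after time $t$ with the additional drift $h(\cdot-t)$ that Lemma \ref{lem:steer} provides for $(\omega_t,D_t,D')$. On $F^c$, take $h=0$. Let $\hat P_t$ be the resulting measure, including the auxiliary variables, and let $(\hat\F_s)$ be its filtration. Put $\beta'=\beta+h(\cdot-t)$ on $[t+2,\infty)$. This function is $\hat\F_{t+2}$-measurable. So for $s\ge t+2$, the conditional law of $Z$ given $\hat\F_s$ is $P^{Z|_{[0,s]},\beta'}$. On $F$ and for $u\ge2$,
\begin{equation}\label{eq:h}
\begin{aligned}
h(u)&=(D'-G)(u)+(G-D^<)(u)-(D_t-D^<)(u)+O(\Xi u^{-\alpha-1}),\\
\beta'(t+u)&=D'(u)-\cK_tZ(u)+O(\Xi u^{-\alpha-1}).
\end{aligned}
\end{equation}

By (i) and (iii), $\E\|Z^{t,i}\|^2\lesssim A_1^2$ for all $i$. Moreover, $Z^{t,i}=0$ if $2^i\ge t$, and $\|Z^{t,i}-M^{t,i}\|\le A_12^{(i-m)/2}$ if $i<m$. Since $D_t=\beta(t+\cdot)+\cK_tZ$, the bound \eqref{eq:dyadic} gives
\[
\E\Big[\|D_t\|_*^2+\sum_{j\le m}V_j(D_t-D^<)+\sup_{u\ge\ell}\,u\,(u/\ell)^{2\gamma}|\cK_tZ(u)|^2\Big]\lesssim A_1^2 .
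\]
By Lemma \ref{lem:steer}, the variable $\1_F(\Xi^2+\int_0^2|h|^2)$ has mean at most $C(A_1^2+A_2)$. By \eqref{eq:h}, the means of $\ell^{-1/2}\int_0^{2\ell}|h|$ and of $\ell^{-1/2}\sup_{s\le T^+}|Z_s|$ under $\hat P_t$ are then bounded in terms of $A_1$, $A_2$ and $C_*$. By \eqref{eq:girsanov}, the law of $Z|_{[0,t+2]}$ under $\hat P_t$ has a density $\varrho_t$ relative to $P$, with entropy at most $C(A_1^2+A_2)$. Consequently, there is $A_3$ such that, outside a set of $\hat P_t$-probability $\frac1{10}$, the event $F$ implies
\begin{gather}
h\1_{[2,\infty)}\in5\cS_m(A_3),\qquad\varrho_t\le A_3,\label{eq:success1}\\
\sup_{s\le T^+}|Z_s|\le A_3\sqrt\ell,\qquad|\beta'(t+u)-D'(u)|\le A_3u^{-1/2}(\ell/u)^\gamma\quad\text{for }u\ge\ell .\label{eq:success2}
\end{gather}

Put $T'=t+\lambda2^n$, so that $T^+\le T'$ and $\lambda2^n\le T'\le2\lambda2^n$. Consider the event
\[
\mathcal H=\big\{S_{t+u}-S_t\ge cu-C_0-2\text{ for }0\le u\le\lambda2^n\big\}\cap\big\{y(Z|_{[0,T']},\beta')\in\Gamma_n\big\}.
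\]
On $F$, the path $X_{t+\cdot}-X_t$ agrees after time $1$ with the solution $X'$ started from $(\omega_t,D')\in\mathcal R_n$. By \eqref{eq:restart}, $y(Z|_{[0,T']},\beta')$ is the lift of $X'$ at time $\lambda2^n$. Hence $\mathcal H$ holds unless $\mathcal B_n$ occurs for $X'$. Write $z^+=Z|_{[0,T^+]}$. By Markov's inequality, outside a set of probability $\frac1{100}$, the event $F$ implies
\begin{equation}\label{eq:success3}
P^{z^+,\beta'}[\mathcal H^c]\le\delta .
\end{equation}
We say that the resampling \emph{succeeds} if $F$ and \eqref{eq:success1}--\eqref{eq:success3} hold. The average of $\hat P_t[\text{success}]$ over $t\in\mathcal T$ is at least $1/2$.

\textit{Step 4: reaching the next scale.} We show that success implies
\begin{equation}\label{eq:next}
\Phi(z^+)\ge\mathsf s\,\Phi_n .
\end{equation}
Both $D'$ and $D^0$ are $n$-tame. If $r$ is large in terms of $A_3$, then \eqref{eq:tame} and \eqref{eq:success2} give
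\begin{gather*}
\sup_{[T',T'+5\cdot2^n]}|\beta'|\lesssim\sqrt{A2^{-n}},\qquad\sup|z^+|+\int_{T^+}^{T'}\big(|\beta'|+|D^0|\big)\lesssim\sqrt{A2^n},\\
\int_{T^+}^{T'}|\beta'-D^0|^2\lesssim A(n-m).
\end{gather*}
The implicit constants here do not depend on $A_1,A_2,A_3$. Indeed, in the first two bounds $A_3$ appears with a factor at most $2^{-\gamma r/2}$, and in the third it contributes $CA_3^2\le Cr$.

We can therefore fix $C'$ so that two things hold. First, $\beta'$ obeys the bound in (iii) at index $n$. Second, by Doob's inequality, $Z|_{[0,T']}$ satisfies (i) at index $n$ with probability at least $3/4$ under both $P^{z^+,\beta'}$ and $P^{z^+,D^0}$.

Since $|f|\le1$ and $t-T\le3\ell$, we have $S\ge-2\lambda-6$ on $[T,t]$. On $\mathcal H$ it follows that $S_{t+u}\ge cu-C_1$ for $u\le\lambda2^n$. As $c\lambda=4$ and $2^n\ge C_0+2$, this gives (ii) at index $n$. So $Z|_{[0,T']}$ is $n$-prepared whenever $\mathcal H$ and (i) hold.

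If $n-m\le2r$, then \eqref{eq:girsanov} and \eqref{eq:success3} give $P^{z^+,D^0}[\mathcal H^c]^2\le e^{CAr}\delta$. We choose $\delta$ so that this is at most $1/16$. Then $Z|_{[0,T']}$ is $n$-prepared with $P^{z^+,D^0}$-probability at least $1/2$. If $n-m>2r$, then $\mathcal H$ and (i) hold with $P^{z^+,\beta'}$-probability at least $1/2$. By \eqref{eq:girsanov}, they hold with $P^{z^+,D^0}$-probability at least $e^{-CA(n-m)}$. In both cases \eqref{eq:next} follows from the Markov property at time $T'$.

\textit{Step 5: randomizing the time.} Let $\mathcal V=\{\Phi(Z|_{[0,T^+]})\ge\mathsf s\,\Phi_n\}$. This event does not depend on $t$. Under $P$, for each $t\in\mathcal T$, draw $h_t$ from the $\hat P_t$-conditional law of $h\1_{[2,\infty)}$ given $Z|_{[0,t+2]}$. Replace $h_t$ by zero if it is not in $5\cS_m(A_3)$, and let $\psi_t$ be as in Lemma \ref{lem:chaos}. By Step 4, \eqref{eq:success1} and Girsanov's theorem,
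\[
\hat P_t[\text{success}]\le\E\big[\varrho_t\1_{\{\varrho_t\le A_3\}}\psi_t\1_{\mathcal V}\big]\le A_3\,\E[\psi_t\1_{\mathcal V}],
\]
where the expectations are taken under $P$. Average over $t\in\mathcal T$ and use the Cauchy--Schwarz inequality and Lemma \ref{lem:chaos}. This gives
\[
P[\mathcal V]\ge(2A_3)^{-2}e^{-C(A_3+1)}.
\]
Finally, $\int_T^{T^+}|\beta-D^0|^2\lesssim A$ if $m$ is good. For $m=1$, this integral is bounded in terms of $A$ and $\mathcal D_0$. So \eqref{eq:girsanov} gives $P^{z,D^0}[\mathcal V]\ge c_*$, where $c_*>0$ depends only on $A$ and $A_3$, and also on $\mathcal D_0$ if $m=1$. The Markov property at time $T^+$ proves \eqref{eq:step}.

\textit{Step 6: conclusion.} A history on $[0,2\lambda]$ with $\sup|z|\le A_1$ is $1$-prepared, with $\beta=0$. The $P_{(\omega,D^0)}$-probability of such a history is bounded below, uniformly in $\omega$ and $D^0\in\mathcal D_0$. To see this, choose $s_0>0$ with $\int_0^{s_0}|D^0|\le1$ for all $D^0\in\mathcal D_0$, remove the drift on $[s_0,2\lambda]$ by \eqref{eq:girsanov}, and apply Doob's inequality.

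Let $n_0=1$, and let $n_{k+1}$ be the first good index that is at least $n_k+r$. Stop as soon as $2^{n_k}\ge L$. By \eqref{eq:good}, for large $A$ and $L$ this happens with $n_k\le N$, after at most $N/r$ steps. If $n_{k+1}-n_k>2r$, then at least half of the indices in $[n_k,n_{k+1})$ are not good. These long steps therefore have total length at most $CA^{-2}N$. By \eqref{eq:step},
\[
P_{(\omega,D^0)}\Big[\inf_{t\le L}S_t\ge-C_1\Big]\ge c'\,(c_*/2)^{N/r}e^{-CN/A},
\]
where $c'>0$ does not depend on $L$. We choose first $A$ and later $r$ so large that the right-hand side is at least $c'2^{-N/5}$. This exceeds $L^{-1/2}$ for large $L$.
\end{proof}

\begin{theorem}\label{thm:unique}
All measures $Q\in\mathcal I$ have the same marginal $\pi_Q$.
\end{theorem}
\begin{proof}
It suffices to consider ergodic measures $Q_1,Q_2\in\mathcal I$. If their marginals differ, there are $f\in C(\Omega;[-1,1])$ and $c>0$ with $\pi_{Q_1}(f)<-c$ and $\pi_{Q_2}(f)>c$. Take $C_1$ and $\eta_0$ from Proposition \ref{prop:survival}. For the stationary version of $Q_1$ and a large integer $L$, define
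\[
F_t^-=\{S_t-S_{t-s}\le C_2-cs\text{ for all }s\ge0\},\qquad F_t^+=\{S_{t+u}-S_t\ge-C_1\text{ for }0\le u\le L\}.
\]
By the ergodic theorem, $P[F_0^-]\ge1-\eta_0/2$ if $C_2$ is large. The Markov property and Proposition \ref{prop:survival} then give $P[F_t^-\cap F_t^+]\ge\frac12\eta_0L^{-1/2}$ for every $t$.

If $F_t^+$ and $F_{t'}^-$ both occur for some $1\le t<t'\le L$, then $-C_1\le S_{t'}-S_t\le C_2-c(t'-t)$. So at most $1+(C_1+C_2)/c$ of the events $F_t^-\cap F_t^+$, $t=1,\dots,L$, can occur together. Taking expectations gives $\frac12\eta_0L^{1/2}\le1+(C_1+C_2)/c$, which is false for large $L$.
\end{proof}

\section{Central limit theorems}\label{sec:CLT}

\subsection{A quenched functional CLT}

We return to general $K$ and $b$. The following is our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds. There is a probability measure $\pi$ equivalent to $\P$, which does not depend on $b$, $\rho$ or $x_0$, with the following property. Let $\omega$ be generic, and let $X^\varepsilon$, $\varepsilon>0$, be continuous weak solutions of \eqref{eq:SVIE}. Then, as $\varepsilon\to0$,
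\begin{equation}\label{eq:LLN}
\int_0^tf(\tau_{X^\varepsilon_s/\varepsilon}\omega)\dd s\longrightarrow t\,\pi(f)\quad\text{in probability, for all }f\in C(\Omega)\text{ and }t>0,
\end{equation}
and the convergence \eqref{eq:limit} holds in $C([0,T];\R^d)$ for every $T>0$.
\end{theorem}
\begin{proof}
\textit{Step 1.} Let $K=K_H$ and $b=0$. Put $T=t\varepsilon^{-1/H}$ and $y_T=(\tau_{x_0/\varepsilon}\omega,0)$, and note that $|x_0/\varepsilon|=O(T^H)$. By scaling, the integral in \eqref{eq:LLN} has the law of $\frac tT\int_0^Tf(\omega_s)\dd s$ under $P_{y_T}$. By Lemma \ref{lem:feller}, the measures
\[
\nu_T=\frac1T\int_0^TP_{y_T}[Y_s\in\cdot\,]\dd s
\]
are tight, and each limit point $\nu$ as $T\to\infty$ is invariant and satisfies $\nu(V_j)\lesssim1$. In particular, $V_j(D)=O(j^2)$ holds $\nu$-almost surely.

Cover $[3^{-k}T,T]$ by $k$ intervals of the form $[\ell,3\ell]$, and apply Corollary \ref{cor:spread}(b) with the constant curve $x_0/\varepsilon$. For given $k$ and $\eta$, this shows that $\nu(g)\le3^{-k}+\eta$ for all $g\in C(\Omega;[0,1])$ with $\P(g)$ small enough. So the $\Omega$-marginal of $\nu$ is absolutely continuous with respect to $\P$, and $\nu\in\mathcal I$. Thus $\mathcal I$ is not empty. Let $\pi$ be the common marginal from Theorem \ref{thm:unique}. It is equivalent to $\P$ by Lemma \ref{lem:stationary}(c).

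The function $\Psi_u(y)=\E_y\big|\frac1u\int_0^uf(\omega_s)\dd s-\pi(f)\big|$ is bounded and continuous. By the ergodic theorem applied to the ergodic components of $\nu$, we have $\nu(\Psi_u)\to0$ as $u\to\infty$. By the Markov property,
\[
\Psi_T(y_T)\le\nu_T(\Psi_u)+2\|f\|_\infty u/T .
\]
Let $T\to\infty$ along a sequence for which $\nu_T\to\nu$, and then let $u\to\infty$. This proves \eqref{eq:LLN}.

\textit{Step 2.} In general, write $X^\varepsilon=x_0+K*\mathrm dZ^\varepsilon$, where $Z^\varepsilon=\int_0^\cdot b(\tau_{X^\varepsilon_s/\varepsilon}\omega)\dd s+M^\varepsilon$ and $M^\varepsilon$ is the stochastic integral. By the stochastic Fubini theorem, $X^\varepsilon$ solves the equation of Step 1 with the additional adapted drift
\[
h=b(\tau_{X^\varepsilon/\varepsilon}\omega)+\rho*\mathrm dZ^\varepsilon .
\]
The mean of $\int_0^t|h|^2$ is bounded uniformly in $\varepsilon$. Switch $h$ off when its energy reaches $R$. This changes the solution on $[0,t]$ with probability $O(1/R)$. For the modified solution, \eqref{eq:LLN} follows from Step 1 and \eqref{eq:girsanov}, whose constants do not depend on $\varepsilon$. Now let $R\to\infty$.

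\textit{Step 3.} Apply \eqref{eq:LLN} to the entries of $a$ and $b$. By the martingale CLT, $Z^\varepsilon$ converges in law to the process $t\mapsto\pi(b)t+\pi(a)^{1/2}B_t$. The coefficients are bounded, so Kolmogorov's criterion upgrades this to convergence in every H\"older norm of order $\theta<1/2$ on $[0,T]$. We conclude by continuity of fractional integration, following a suggestion of Fukasawa recorded in \cite{FGW}. For $\theta>(\frac12-H)^+$, integration by parts shows that $z\mapsto K_H*\mathrm dz$ is continuous from $C^\theta([0,T])$ to $C([0,T])$. Hence so is $z\mapsto K*\mathrm dz=K_H*\mathrm dz+\rho*(K_H*\mathrm dz)$, and \eqref{eq:limit} follows.
\end{proof}

Rescaling gives a long-time CLT. It also shows how the small-time CLT of \cite{FGW} changes when the coefficients vary on a scale below the typical displacement: the frozen covariance is replaced by $\pi(a)$.

\begin{corollary}\label{cor:long}
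In the setting of Theorem \ref{thm:main}, let $x_0=0$ and $\overline X=\pi(a)^{1/2}K_H*\mathrm dB$. The following convergences hold in law, locally uniformly in time.
\begin{enumerate}
\item[(i)] If $K=K_H$ and $b=0$, then $T^{-H}X^1_{T\cdot}\to\overline X$ as $T\to\infty$.
\item[(ii)] If $n^H\varepsilon_n\to0$, then $n^HX^{\varepsilon_n}_{\cdot/n}\to\overline X$ as $n\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The process in (i) solves \eqref{eq:SVIE} with $\varepsilon=T^{-H}$. The process in (ii) solves it with $\varepsilon=n^H\varepsilon_n$, with drift $n^{-1/2}b$, and with $\rho$ replaced by $n^{-1}\rho(\cdot/n)$, which tends to zero in $L^2_{\mathrm{loc}}$. Steps 2 and 3 above apply without change.
\end{proof}

\subsection{Examples of kernels and environments}

\begin{example}
Assumption \ref{ass} covers $K=lK_H$ for every $l\in C^2(\R_+)$ with $l(0)=1$. Indeed, $tK_H(t)=\alpha(K_H*1)(t)$. The remainder $g(t)=(l(t)-1-l'(0)t)K_H(t)$ has $g''\in L^2_{\mathrm{loc}}$ and equals $K_H*\tilde K*g''$, where $\tilde K(t)=t^{1-\alpha}/\Gamma(2-\alpha)$. Up to a constant factor, this includes the Riemann--Liouville and gamma kernels for all $H\in(0,1)$. With $H=1/2$, it includes positive sums of exponentials and shifted fractional kernels.
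\end{example}

\begin{example}
Suppose that the coefficients are periodic or uniformly almost periodic, with $\sigma$ Lipschitz and uniformly elliptic. Take for $\Omega$ the uniform closure of their translates. The action is uniquely ergodic, so every $\omega$ is generic and Theorem \ref{thm:main} holds without an exceptional set. In general $\pi\ne\P$. For $d=1$ and $H=1/2$, for instance, $\pi(a)$ is the classical harmonic mean $\P(1/a)^{-1}$.
\end{example}

\appendix

\section{Proof of Proposition \ref{prop:entropy}}\label{app:entropy}

We compare $\xi_t$ with a Gaussian variable whose covariance tracks local averages of $a$. The error is a Littlewood--Paley square function, in analogy with Carleson measure criteria for the absolute continuity of elliptic measure \cite{KP}.

\begin{proof}
By scaling, let $\ell=1$. Put $a_s=I$ for $s<0$, and $\mathsf v(r)=\int_0^rK^2=rK(r)^2/(2H)$. Choose a smooth function $k$ on $[0,\infty)$, vanishing on $[1,\infty)$, with
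\[
k(0)=-2H,\qquad\int k=1,\qquad\int k^-\le\frac1{2\Lambda^2}.
\]
Fix $t\in[1,3]$, write $r=t-s$, and define
\[
\Sigma_s=\mathsf v(r)\int_{-\infty}^s\frac1r\,k\Big(\frac{s-u}r\Big)a_u\dd u,\qquad0\le s<t .
\]
Then $\Sigma_0=\mathsf v(t)I$ and $2\theta\mathsf v(r)I\le\Sigma_s\le2\Lambda\mathsf v(r)I$, where $\theta=1/(4\Lambda)$. The process $\Sigma$ is adapted and locally Lipschitz. Differentiating and using $k(0)=-2H$, we find
\[
K(r)^2a_s+\dot\Sigma_s=K(r)^2e(s,r),\qquad e(s,r)=\int_0^1g(u)\,a_{s-ru}\dd u,
\]
where $g(u)=\frac1{2H}\big((1+u)k(u)\big)'-k(u)$. Note that $\int_0^1g=0$.

Let $\mathsf P_\Sigma$ denote convolution with $\mathcal N(0,\Sigma)$. For $\phi\in C_b^\infty(\R^d)$, put $w_s=\log\mathsf P_{\theta\mathsf v(r)I}e^\phi$, so that $\partial_sw=-\frac\theta2K(r)^2(\Delta w+|\nabla w|^2)$. Let $\Sigma'_s=\Sigma_s-\theta\mathsf v(r)I\ge\theta\mathsf v(r)I$ and
\[
\Theta_s=(\mathsf P_{\Sigma'_s}w_s)\Big(\int_0^sK(t-u)\dd M_u\Big).
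\]
By It\^o's formula, the drift of $\Theta$ is
\[
\tfrac12K(r)^2\Big(\operatorname{tr}\big(e(s,r)\,\mathsf P_{\Sigma'_s}\nabla^2w_s\big)-\theta\,\mathsf P_{\Sigma'_s}|\nabla w_s|^2\Big).
\]
Gaussian integration by parts gives $|\mathsf P_{\Sigma'_s}\nabla^2w_s|^2\lesssim\mathsf v(r)^{-1}\mathsf P_{\Sigma'_s}|\nabla w_s|^2$. By Young's inequality, the drift is therefore at most $C|e(s,r)|^2/r$. The process $\Theta$ is bounded and tends to $\phi(\xi_t)$ as $s\uparrow t$. By Jensen's inequality, $\Theta_0\le\log(\mathsf P_{\mathsf v(t)I}e^\phi)(0)$. Taking expectations and then the supremum over $\phi$ in the variational formula for entropy, we obtain
\[
\Ent\big(\Law(\xi_t)\,\big|\,\mathcal N(0,\mathsf v(t)I)\big)\lesssim\E\int_0^t|e(s,t-s)|^2\frac{\mathrm ds}{t-s}.
\]
Replacing the reference measure by $\mathcal N(0,I)$ adds at most a constant. The Fourier transform of $g\1_{[0,1]}$ at frequency $x$ is $O(\min\{|x|,|x|^{-1}\})$. So Plancherel's theorem, applied pathwise to $a\1_{[-3,3]}$, gives $\int_0^3\int_0^3|e(s,r)|^2\dd s\,\frac{\mathrm dr}r\lesssim1$. Integration over $t\in[1,3]$ completes the proof.
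\end{proof}

\section{Proof of Lemma \ref{lem:steer}}\label{app:steer}

\begin{proof}
Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and equal to $0$ on $[\frac12,\infty)$. Put $\tilde K(u)=u^{1-\alpha}/\Gamma(2-\alpha)$, so that $(K*\tilde K)(u)=u$, and let $k=\big(\tilde K*((1-\chi)K)\big)''$. Then $k$ is smooth, vanishes near zero, and satisfies $K*k=(1-\chi)K$. Moreover,
\begin{equation}\label{eq:ktail}
k(u)=-\int_0^{1/2}\tilde K''(u-v)\chi(v)K(v)\dd v,\qquad u\ge1 .
\end{equation}
Since $|\tilde K''(u)|\lesssim u^{-\alpha-1}$, the function $k$ is bounded and square integrable.

Write $\bar D=D'-D$ and $\sigma(x)=\sigma(\tau_x\omega)$. By Picard iteration, there is a progressively measurable solution $\Delta$ of
\begin{align*}
\Delta_u&=\int_0^{u\wedge1}K(u-s)\,\chi\Big(\frac{u-s}{1-s}\Big)\dd N_s,\\
\mathrm dN_s&=\bar D(s)\1_{\{s\le1/2\}}\dd s+\big(\sigma(X'_s)-\sigma(X'_s-\Delta_s)\big)\dd B_s .
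\end{align*}
The cutoff gives $\Delta_u=0$ for $u\ge1$. For $u\in[\frac34,1)$, only times $s>2u-1\ge\frac12$ contribute. As $\sigma$ is bounded, this gives $\E|\Delta_u|^2\lesssim(1-u)^{2H}$ for such $u$. Hence
\begin{equation}\label{eq:decay}
\E|\sigma(X'_s)-\sigma(X'_s-\Delta_s)|^2\lesssim(1-s)^{2H},\qquad0\le s<1 .
\end{equation}
Define
\[
h(u)=\bar D(u)\1_{\{u>1/2\}}+\int_0^{u\wedge1}\frac1{1-s}\,k\Big(\frac{u-s}{1-s}\Big)\dd N_s .
\]
By the It\^o isometry and \eqref{eq:decay},
\[
\E\int_0^2|h|^2\dd u\lesssim\|\bar D\|_*^2+\|k\|_{L^2}^2\int_0^1(1-s)^{2H-1}\dd s\lesssim1+\|\bar D\|_*^2 .
\]
Homogeneity of $K$ gives $K*\big(c^{-1}k(\cdot/c)\big)=(1-\chi(\cdot/c))K$ for $c>0$. By the stochastic Fubini theorem,
\[
K*h=K*\big(\bar D\1_{(1/2,\infty)}\big)+K*\mathrm dN-\Delta .
\]
It follows that $X=X'-\Delta$ satisfies $X=K*\big((D+h)\dd s+\sigma(X)\dd B\big)$. So $X$ has a continuous version, which is the solution with drift $D+h$ and equals $X'$ on $[1,\infty)$. Finally, \eqref{eq:ktail} and the stochastic Fubini theorem give
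\[
h(u)=\bar D(u)-\int_0^1\tilde K''(u-s)\Delta_s\dd s,\qquad u\ge2 .
\]
Thus we may take $\Xi=C\int_0^1|\Delta_s|\dd s$, and $\E\,\Xi^2\lesssim1+\|\bar D\|_*^2$.
\end{proof}

\end{document}
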